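\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cl}[1]{\langle #1\rangle}
\begin{document}

\noindent{\Large\bf Popa systems and compact quantum groups:\\ a direct construction}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent{\bf Abstract:} We give a short proof of Banica's characterisation of the Popa systems which come from representations of compact quantum groups. The quantum group is defined by generators and relations, and one explicit module shows that it has no unwanted intertwiners. No tensor category is constructed, and Tannakian duality is not used. A second module identifies the universal quantum group with a free complexification, without free probability.

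\section*{Introduction}

A finite dimensional unitary representation $v$ of a compact quantum group gives a lattice $L(v)$, formed by the endomorphism algebras of the alternating products $v\otimes\hat v\otimes v\otimes\cdots$ and $\hat v\otimes v\otimes\hat v\otimes\cdots$. Banica \cite{b1} showed that $L(v)$ is a Popa system, that is, a standard $\lambda$-lattice in the sense of \cite{p}. If $v$ acts on $H$, then $L(v)$ lies in the lattice $L(H)$ of all operators on the alternating products of $H$ and $\overline H$. The main result of \cite{b1} (theorem 3.1, announced there as theorem B) is a converse, and our purpose is to give a simpler proof of it.

\medskip\noindent{\bf Theorem A} (Banica). {\em For a Popa system $(A_{ij})$ the following conditions are equivalent.

(i) $(A_{ij})=L(v)$ for some finite dimensional unitary representation $v$ of a compact quantum group.

(ii) $(A_{ij})$ embeds in $L(H)$, for some finite dimensional Hilbert space $H$, in such a way that the Jones projection $e_2$ has rank one.}

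\medskip
The content is in (ii) $\Rightarrow$ (i). The proof in \cite{b1} generates a monoidal category from the $A_{ij}$, with one object for every word in $H$ and $\overline H$. It then shows, through a normal form for compositions of ``blocks'', that the alternating words acquire no new endomorphisms. Finally it applies Woronowicz' Tannakian duality \cite{w2}. The analogous results for actions on finite dimensional algebras \cite{b2}, \cite{tw} also pass through a category and \cite{w2}.

Two parts of this route have since been made more direct. Malacarne \cite{m} gave a short proof of the duality, and Chen \cite{c} constructed a 2-shaded category directly from a standard $\lambda$-lattice. However, the first result needs a full tensor category as input, and the second produces only alternating words, so the passage between the two still has to be made.

We avoid categories altogether. Let $B$ be the universal Hopf algebra in which the elements of the $A_{ij}$ are intertwiners. What has to be shown is that $B$ is large enough, and for this it suffices to exhibit one $B$-module. Ours is made of matrices modulo their commutators with the $A_{ij}$. It is built as an inductive limit, by tensoring {\em on the right} with Jones projections, and $B$ acts by tensoring {\em on the left}. The only defining relation which is not evident says that a Jones projection can be carried from the left end to the right end. This is done by a conjugation inside the lattice, which is invisible modulo commutators.

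The construction gives two vector spaces, one for each parity, and we identify them by an arbitrary linear isomorphism. Since $B$ has no relations on non-alternating words, there is nothing to check about this isomorphism. This step replaces the combinatorics of blocks.

The same device recovers theorem 5.1 of \cite{b1}, whose original proof uses the $R$-diagonal pairs of \cite{ns}. See \cite{g} for a description of the same quantum group by alternating relations.

\medskip\noindent{\bf Theorem B} (Banica). {\em The universal quantum group associated to $L(v)$ is the one generated by $zv$, where $z$ generates a free copy of $\mathbb Z$.}

\medskip\noindent{\bf Concluding remarks.} The normalisation in section 1 and the identification of $Q_u$ in section 3 follow \cite{b1}, and the shift by two is classical \cite{bi}. We prove all three, so that no lemma of \cite{b1} is needed. Describing coefficients as matrices modulo commutators is the coend construction \cite{js}, and its combination with the bicommutant theorem is as in \cite{m}. Adjoining an isomorphism between two modules is an old idea in ring theory, see \cite{be}. The contribution of this paper is the module of section 3, which does the work of both the block calculus and the duality theorem, together with its variant in section 4.

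From quantum group theory, the proof of theorem A uses the definitions of $Q_v$ and of $A_u(Q)$, and the existence of $C^*$-completions \cite{dk}. None of these says anything about the size of $B$.

Section 1 puts an embedded Popa system in normal form. Section 2 defines $B$, and section 3 constructs the module and completes the proof of theorem A. Section 4, which is not needed for this, proves theorem B.

\section{Embedded Popa systems}

A Popa system consists of finite dimensional $C^*$-algebras $A_{ij}$, $0\le i\le j$, which increase with the interval $[i,j]$ and have $A_{ii}=\C$, a faithful normalised trace $\tau$ on their union, and projections $e_k\in A_{k-2,k}$, $k\ge2$, subject to the axioms of \cite{p}. Two systems are regarded as equal when they are isomorphic with all this structure. Write $E_{ij}$ for the $\tau$-preserving expectation onto $A_{ij}$, and $\delta=\lambda^{-1/2}$. We only use the Jones and Markov conditions, in the following form.

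\medskip
{\it (p1)} $e_ke_{k+1}e_k=\lambda e_k$ and $e_{k+1}e_ke_{k+1}=\lambda e_{k+1}$.

{\it (p2)} For $i<j$ and $T\in A_{ij}$ we have $e_{j+1}Te_{j+1}=E_{i,j-1}(T)e_{j+1}$, and also $e_{i+1}Te_{i+1}=E_{i+1,j}(T)e_{i+1}$ if $i\ge1$.

{\it (p3)} $A_{i,j+2}\,e_{j+2}=A_{i,j+1}\,e_{j+2}$ and $A_{i,j+2}\,e_{i+2}=A_{i+1,j+2}\,e_{i+2}$.

\medskip\noindent{\bf Notations.} Put $H_k=H$ for $k$ odd and $H_k=\overline H$ for $k$ even. An orthonormal basis of $H$ and its conjugate identify every $H_k$ with $\C^n$, with basis $h_1,\dots,h_n$. The lattice $L(H)$ consists of the algebras
$$M_{ij}=\cL(H_{i+1}\otimes\cdots\otimes H_j)=M_n(\C)^{\otimes(j-i)},$$
with inclusions $X\mapsto1\otimes X\otimes1$. An embedding of $(A_{ij})$ realises each $A_{ij}$ as a unital $*$-subalgebra of $M_{ij}$, compatibly with these inclusions. In particular $e_k$ acts on $H_{k-1}\otimes H_k$. Given unitaries $U_k\in\cL(H_k)$, conjugation by the $U_{i+1}\otimes\cdots\otimes U_j$ gives another embedding, said to be obtained by a {\em change of coordinates}. For $F\in M_n(\C)$ we set $\xi(F)=\sum F_{ab}\,h_a\otimes h_b$. Vectors are viewed as maps from $\C$.

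\medskip
We work with the Woronowicz algebra of a compact quantum group, and with its dense Hopf $*$-algebra, whose antipode is denoted $S$. To a unitary corepresentation $v$ on $H$ is attached a positive invertible operator $Q_v$, which commutes with $\End(v)$ and satisfies
\begin{equation}\label{Qv}
(\id\otimes S^2)v=Q_v^2vQ_v^{-2},\qquad \Tr(Q_v^2\,\cdot)=\Tr(Q_v^{-2}\,\cdot)\ \text{ on }\End(v)
\end{equation}
(\cite[section 5]{w1}, \cite[section 1.4]{nt}). The canonical dual $\hat v=Q_v^t\,\bar v\,(Q_v^t)^{-1}$ is unitary. Let $v^{[i,j]}$ be the tensor product having $v$ in the odd positions and $\hat v$ in the even positions among $i+1,\dots,j$. Likewise let $Q_k=Q_v$ for $k$ odd and $Q_k=(Q_v^t)^{-1}$ for $k$ even. Then $L(v)$ is the lattice $\End(v^{[i,j]})\subset M_{ij}$, with $e_{k+1}$ the projection onto $\C\,\xi(Q_k)$, and with trace
\begin{equation}\label{trace}
T\mapsto \Tr(Q_v^2)^{-(j-i)}\,\Tr\big((Q_{i+1}^2\otimes\cdots\otimes Q_j^2)T\big).
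\end{equation}
So (i) $\Rightarrow$ (ii) in theorem A holds by definition. We will prove the converse in the following form.

\begin{theo}
Let $(A_{ij})$ be a Popa system embedded in $L(H)$, with $e_2$ of rank one. After a change of coordinates there is a unitary corepresentation $u$ on $H$ of a Woronowicz algebra, such that $L(u)$ and $(A_{ij})$ are the same sublattice of $L(H)$, with the same Jones projections and trace. Any other corepresentation with these properties is the image of $u$ by a $*$-morphism of the dense Hopf algebras.
\end{theo}

We fix such an embedded system until the end of section 3.

\begin{lemm}
After a change of coordinates, there is a positive invertible diagonal matrix $Q$ with $\Tr(Q^2)=\Tr(Q^{-2})=\delta$ such that $e_k=\delta^{-1}r_kr_k^*$, where $r_k=\xi(Q)$ for $k$ even and $r_k=\xi(Q^{-1})$ for $k$ odd.
\end{lemm}

\begin{proof}
By {\it (p1)}, $e_k\otimes1$ and $1\otimes e_{k+1}$ have the same rank, so all the $e_k$ have rank one. Write $e_k=\delta^{-1}r_kr_k^*$ with $r_k=\xi(F_k)$ and $\|r_k\|^2=\delta$. The operator $\theta=(r_k^*\otimes1)(1\otimes r_{k+1})$ has matrix $(\overline F_kF_{k+1})^t$, and
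$$e_ke_{k+1}e_k=\delta^{-3}(r_k\otimes1)\,\theta\theta^*\,(r_k^*\otimes1).$$
So {\it (p1)} gives $\theta\theta^*=1$, and $\overline F_kF_{k+1}$ is unitary.

A change of coordinates replaces $F_k$ by $U_{k-1}F_kU_k^t$. Choose $U_1,U_2$ so that $F_2$ becomes a positive diagonal matrix $Q$. Once $F_k=Q^{\pm1}$, the matrix $F_{k+1}$ is $Q^{\mp1}$ times a unitary. This unitary is removed by the choice of $U_{k+1}$, which does not affect $F_2,\dots,F_k$. Finally, $\|r_2\|^2=\|r_3\|^2=\delta$ gives the two traces.
\end{proof}

From now on we use these coordinates. Thus, as matrices, $e_{k+2}=e_k$ and $(r_k^*\otimes1)(1\otimes r_{k+1})=1$.

\begin{lemm}
Let $0\le i\le j$ and $X\in M_n(\C)^{\otimes(j-i)}$.

(i) $(1\otimes e_{j+2})A_{i,j+2}(1\otimes e_{j+2})=A_{ij}\otimes e_{j+2}$.

(ii) There is $W\in A_{i,j+2}$ with $W^*W=1\otimes e_{j+2}$ and $W(X\otimes e_{j+2})W^*=e_{i+2}\otimes X$.

(iii) $A_{i+2,j+2}=A_{ij}$ as subalgebras of $M_n(\C)^{\otimes(j-i)}$.
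\end{lemm}

\begin{proof}
(i) Apply {\it (p3)} and then {\it (p2)}. In the same way we get
$$(e_{i+2}\otimes1)A_{i,j+2}(e_{i+2}\otimes1)=e_{i+2}\otimes A_{i+2,j+2}.$$

(ii) Take $W=\delta^{j-i}e_{i+2}e_{i+3}\cdots e_{j+2}$. In this product each pair $r_k^*,r_{k+1}$ cancels, leaving $W=\delta^{-1}(r_{i+2}\otimes1)(1\otimes r_{j+2}^*)$. Both formulas follow.

(iii) By (i), $X\in A_{ij}$ if and only if $X\otimes e_{j+2}\in A_{i,j+2}$. Conjugating by $W$ or $W^*$, this is equivalent to $e_{i+2}\otimes X\in A_{i,j+2}$. By the displayed formula, the latter means $X\in A_{i+2,j+2}$.
\end{proof}

\section{The universal Hopf algebra of a Popa system}

Consider the free unital algebra on the entries of two $n\times n$ matrices $u$ and $w$. Let $u^{[i,j]}$ be the tensor product having $u$ in the odd positions and $w$ in the even positions among $i+1,\dots,j$. We parametrise its coefficients by
$$c_{ij}(X)=(\Tr\otimes\id)\big(Xu^{[i,j]}\big),\qquad X\in M_{ij}.$$
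Then $c_{i+2,j+2}=c_{ij}$ and $c_{ij}(X)c_{jk}(Y)=c_{ik}(X\otimes Y)$. In any quotient algebra, cyclicity of $\Tr$ shows that for $T\in M_{ij}$,
\begin{equation}\label{comm}
Tu^{[i,j]}=u^{[i,j]}T\iff c_{ij}([T,X])=0\ \text{ for all }X\in M_{ij}.
\end{equation}
We write $[A,M]$ for the linear span of the commutators $[T,X]=TX-XT$ with $T\in A$ and $X\in M$.

\medskip\noindent{\bf Definition 2.1} $B$ is the quotient of the free algebra by the relations

\smallskip
{\it (r1)} $c_{ij}(X)=0$ for all $i\le j$ and all $X\in[A_{ij},M_{ij}]$,

{\it (r2)} $c_{02}(e_2)=c_{13}(e_3)=1$.

\begin{lemm}
$B$ is a Hopf $*$-algebra in which $u$ and $w=Q\bar uQ^{-1}$ are unitary corepresentations, and $(\id\otimes S^2)u=Q^2uQ^{-2}$.
\end{lemm}

\begin{proof}
By {\it (r1)}, $u\otimes w$ commutes with the rank one projection $e_2$. Hence it multiplies both $r_2$ and $r_2^*$ by the element $c_{02}(e_2)$. The same holds for $w\otimes u$, $r_3$ and $c_{13}(e_3)$. So in the presence of {\it (r1)}, the relations {\it (r2)} are equivalent to
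\begin{equation}\label{unit}
uQw^t=Q=u^tQw,\qquad wQ^{-1}u^t=Q^{-1}=w^tQ^{-1}u.
\end{equation}
Give the free algebra the involution for which $w=Q\bar uQ^{-1}$. Then $u^*=Qw^tQ^{-1}$ and $w^*=Q^{-1}u^tQ$, so \eqref{unit} says that $u$ and $w$ are unitary. These are the defining relations of the Hopf $*$-algebra $A_u(Q)$ of \cite{vw}, in which $u$ and $w$ are corepresentations. From $(\id\otimes S)u=u^*$ and $(\id\otimes S)w=w^*$ we get the formula for $S^2$.

Thus $B$ is the quotient of $A_u(Q)$ by the ideal generated by the entries of the matrices $[T,y]$, where $y=u^{[i,j]}$ and $T\in A_{ij}$. This is a Hopf $*$-ideal. Indeed, the counit kills these entries, and
\begin{gather*}
(\id\otimes\Delta)[T,y]=[T,y]_{12}\,y_{13}+y_{12}\,[T,y]_{13},\\
(\id\otimes S)[T,y]=-y^*[T,y]y^*,\qquad [T,y]^*=y^*[T^*,y]y^*.\qedhere
\end{gather*}
\end{proof}

A Hopf $*$-algebra spanned by coefficients of finite dimensional unitary corepresentations embeds in its enveloping $C^*$-algebra, and the latter is a Woronowicz algebra \cite[theorem 4.4 and section 5(a)]{dk}. So $u$ is the fundamental corepresentation of a Woronowicz algebra whose dense Hopf algebra is $B$.

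By \eqref{comm} we have $A_{ij}\subset\End(u^{[i,j]})$. The opposite inclusion will come from the next statement, which is proved in section 3.

\begin{prop}
The kernel of $c_{ij}:M_{ij}\to B$ is exactly $[A_{ij},M_{ij}]$.
\end{prop}

\section{A module of coinvariants}

We need three facts from linear algebra.

\begin{lemm}
Let $K$ be a finite dimensional Hilbert space, and $A$ a unital $*$-subalgebra of $M=\cL(K)$.

(i) $X\in[A,M]$ if and only if $\Tr(XY)=0$ for all $Y\in A'$.

(ii) If $T\in M$ and $[T,M]\subset[A,M]$, then $T\in A$.

(iii) If $e\in A$ is a projection, then $eMe\cap[A,M]\subset[eAe,eMe]$.
\end{lemm}

\begin{proof}
The identity $\Tr([T,X]Y)=\Tr(X[Y,T])$ shows that $A'$ is the annihilator of $[A,M]$, which is (i). It also shows that an element $T$ as in (ii) commutes with $A'$, so that $T\in A''=A$. For (iii), recall that the commutant of $eAe$ on $eK$ is $A'e$. If $X\in eMe\cap[A,M]$, then $\Tr(XYe)=\Tr(XY)=0$ for all $Y\in A'$, and we conclude by applying (i) on $eK$.
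\end{proof}

\begin{lemm}
There are vector spaces $V_i=V_{i+2}$ of countably infinite dimension, and linear maps $\Lambda_{ij}=\Lambda_{i+2,j+2}$ from $M_{ij}$ to $\operatorname{Hom}(V_j,V_i)$, such that:

(i) $\Lambda_{ij}(X)\Lambda_{jk}(Y)=\Lambda_{ik}(X\otimes Y)$ and $\Lambda_{ii}(1)=\id$.

(ii) $\ker\Lambda_{ij}=[A_{ij},M_{ij}]$.

(iii) $\Lambda_{i,i+2}(e_{i+2})=\id$.
\end{lemm}

\begin{proof}
Let $C_{ij}=M_{ij}/[A_{ij},M_{ij}]$. Since $[T,X]\otimes e_{j+2}=[T\otimes1,X\otimes e_{j+2}]$, the map $X\mapsto X\otimes e_{j+2}$ induces a map $C_{ij}\to C_{i,j+2}$. It is injective, by lemma 3.1 (iii) with $e=1\otimes e_{j+2}$ and lemma 1.2 (i). Set
$$V_i=\varinjlim_m C_{i,i+2m}\ \oplus\ \varinjlim_m C_{i,i+2m+1},$$
and write $\cl Y\in V_i$ for the class of $Y\in M_{ij}$. Each $C_{ij}$ embeds in $V_i$, and $V_{i+2}=V_i$ by lemma 1.2 (iii).

For $X\in M_{ij}$ and $Y\in M_{jk}$ define
$$\Lambda_{ij}(X)\cl Y=\cl{X\otimes Y}.$$
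This is well defined, because $X\otimes[T,Y]=[1\otimes T,X\otimes Y]$ for $T\in A_{jk}$, and because tensoring on the left commutes with tensoring on the right. The periodicity of $\Lambda$ and (i) are clear.

For (ii), the formula $[T,X]\otimes Y=[T\otimes1,X\otimes Y]$ shows that $\Lambda_{ij}$ vanishes on $[A_{ij},M_{ij}]$. Conversely, suppose $\Lambda_{ij}(X)=0$. Evaluating at the class of $1\in M_{jj}=\C$ gives $\cl X=0$, so $X\in[A_{ij},M_{ij}]$.

For (iii), let $Y\in M_{i+2,j+2}=M_{ij}$, and let $W$ be as in lemma 1.2 (ii). Since $W\in A_{i,j+2}$, it can be moved cyclically inside a class, and we get
$$\cl{e_{i+2}\otimes Y}=\cl{W(Y\otimes e_{j+2})W^*}=\cl{(Y\otimes e_{j+2})W^*W}=\cl{Y\otimes e_{j+2}}=\cl Y.$$

The spaces $V_i$ are nonzero, of at most countable dimension. Replacing each of them by the direct sum of countably many copies of itself makes the dimension countably infinite and preserves (i)--(iii).
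\end{proof}

\begin{proof}[Proof of proposition 2.1]
Choose any linear isomorphisms $z_0:V_0\to V$ and $z_1:V_1\to V$ onto a common vector space, and put $z_{i+2}=z_i$. The maps $c_{01}$ and $c_{12}$ identify $M_n(\C)$ with the spans of the entries of $u$ and of $w$ in the free algebra. So there is a unique unital representation $\rho$ of the free algebra on $V$ such that
$$\rho(c_{ij}(X))=z_i\,\Lambda_{ij}(X)\,z_j^{-1}$$
for $(i,j)=(0,1)$ and $(1,2)$. By periodicity and lemma 3.2 (i), this formula holds for all $i\le j$. Points (ii) and (iii) of the lemma now give {\it (r1)} and {\it (r2)}, so $\rho$ factors through $B$. If $c_{ij}(X)=0$ in $B$, then $\Lambda_{ij}(X)=0$, and therefore $X\in[A_{ij},M_{ij}]$. The other inclusion is {\it (r1)}.
\end{proof}

\begin{proof}[End of the proof of theorem 1.1]
If $T$ commutes with $u^{[i,j]}$, then $[T,M_{ij}]\subset[A_{ij},M_{ij}]$ by \eqref{comm} and proposition 2.1. So $T\in A_{ij}$ by lemma 3.1 (ii), and we have proved that
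$$\End(u^{[i,j]})=A_{ij}.$$

It remains to compare the traces and the Jones projections, and to check that $w$ is the canonical dual of $u$. Put $Q_k=Q$ for $k$ odd and $Q_k=Q^{-1}$ for $k$ even. For $X\in M_n(\C)$, lemma 1.1 gives
$$e_{k+1}(X\otimes1)e_{k+1}=e_{k+1}(1\otimes X)e_{k+1}=\delta^{-1}\Tr(Q_k^2X)\,e_{k+1}.$$
So by {\it (p2)}, the restriction of $E_{i,j-1}$ to $A_{ij}$ is $\delta^{-1}\,\id\otimes\Tr(Q_j^2\,\cdot)$. Iterating, we see that $\tau$ is given by \eqref{trace}, with $Q$ in place of $Q_v$. For $T\in A_{23}$, the two halves of {\it (p2)} give
$$\tau(T)=\delta^{-1}\Tr(Q^2T)=\delta^{-1}\Tr(Q^{-2}T).$$
Since $A_{23}=A_{01}=\End(u)$, this and lemma 2.1 show that $Q$ satisfies \eqref{Qv} for $v=u$.

This forces $Q=Q_u$. Indeed, $C=Q_u^{-2}Q^2$ lies in $\End(u)$ by the first formula in \eqref{Qv}. It therefore commutes with $Q_u$, and is positive. The second formula, applied to $Q$ and then to $Q_u$, gives
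$$\Tr(Q_u^2CT)=\Tr(Q_u^{-2}C^{-1}T)=\Tr(Q_u^2C^{-1}T),\qquad T\in\End(u).$$
Taking $T=C-C^{-1}$ we get $C=C^{-1}$, hence $C=1$. Thus $w=\hat u$, and the trace and Jones projections of $(A_{ij})$ are those of $L(u)$.

Finally, let $v$ be another unitary corepresentation with the properties in the theorem. The range of $e_2$ determines $Q_v$ up to a positive scalar, and \eqref{Qv} fixes the scalar, so $Q_v=Q$. Then $v,\hat v$ satisfy {\it (r1)} and \eqref{unit}, and $u\mapsto v$ defines a $*$-morphism on $B$.
\end{proof}

\section{The free complexification}

Let $v$ be a unitary corepresentation on $\C^n$ of a Woronowicz algebra with dense Hopf algebra $D$, in a basis where $Q=Q_v$ is diagonal. Let $B$ be given by definition 2.1, with $A_{ij}=\End(v^{[i,j]})$. The algebraic free product $\C[z,z^{-1}]*D$, with $z$ unitary, is the dense Hopf algebra of the corresponding free product of Woronowicz algebras \cite{wa}. The precise form of theorem B is as follows.

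\begin{theo}
There is an injective $*$-morphism $\varphi:B\to\C[z,z^{-1}]*D$ sending $u\mapsto zv$.
\end{theo}

\begin{proof}
The alternating products of $zv$ and $\hat vz^{-1}$ are $z_iv^{[i,j]}z_j^{-1}$, where $z_k=z$ for $k$ even and $z_k=1$ for $k$ odd. So {\it (r1)} and {\it (r2)} hold, and $\varphi$ exists. Let $\pi:B\to D$ be the morphism $u\mapsto v$. For $i,j\in\{0,1\}$, let $B_{ij}$ be the span of the coefficients of the $u^{[i,l]}$ with $l\equiv j$ modulo 2, and let $D_{ij}=\pi(B_{ij})$. The matrices with $(i,j)$ entry in $B_{ij}$ form a unital subalgebra $R$ of $M_2(B)$.

\smallskip
{\it Step I. $\pi$ embeds $R$ in $M_2(D)$.} By {\it (r2)} we have $c_{il}(X)=c_{i,l+2}(X\otimes e_{l+2})$, so each element of $B_{ij}$ is of the form $c_{il}(X)$ for a single $l$. By the Peter--Weyl theory, the operators $(\id\otimes f)v^{[i,l]}$ with $f\in D^*$ make up the commutant $A_{il}'$. So if $\pi(c_{il}(X))=0$, then $X\in[A_{il},M_{il}]$ by lemma 3.1 (i), and $c_{il}(X)=0$.

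\smallskip
{\it Step II. $R$ is a direct summand of $M_2(D)$ as a right $R$-module.} The space $D_{ij}$ is the sum of the coefficient spaces of a set $I_{ij}$ of irreducible corepresentations. Let $D_{ij}^\perp$ be the sum of all the other coefficient spaces. Suppose that $p$ is irreducible, that $s\in I_{jk}$, and that $p\otimes s$ contains some $t\in I_{ik}$. By Frobenius reciprocity $p\subset t\otimes\hat s$, and since $\hat s\in I_{kj}$ we get $p\in I_{ij}$. Hence $D_{ij}^\perp D_{jk}\subset D_{ik}^\perp$, and the matrices with entries in the $D_{ij}^\perp$ form the required complement.

\smallskip
{\it Step III. Construction of a module.} By step II, the left $R$-module $B\oplus B$ embeds in $M_2(D)\otimes_R(B\oplus B)$. Like any $M_2(D)$-module, the latter has the form $K\oplus K$ for a $D$-module $K$. Since $R$ contains the diagonal matrix units, the embedding is a pair of injections $\iota_0,\iota_1:B\to K$, and
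$$\pi(b)\,\iota_j(x)=\iota_i(bx),\qquad b\in B_{ij},\ x\in B.$$
Add to $K$ a $D$-module of infinite dimension at least $\dim K$. The two ranges then have the same codimension, so there is a linear automorphism $z$ of $K$ with $z\iota_0=\iota_1$. This makes $K$ a module over $\C[z,z^{-1}]*D$, in which
$$zv_{ab}\,\iota_1(x)=\iota_1(u_{ab}x),\qquad \hat v_{ab}z^{-1}\iota_1(x)=\iota_1(w_{ab}x).$$
Therefore $\varphi(b)\iota_1(1)=\iota_1(b)$ for all $b\in B$, and $\varphi$ is injective.
\end{proof}

\end{document}
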